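\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem*{thmi}{Theorem}
\newtheorem*{cori}{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{num}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}
\renewcommand\theequation{\thethm.\alph{equation}}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\un}{\mathbf 1}
\newcommand{\T}{\mathscr T}
\newcommand{\sP}{\mathscr P}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\uH}{\underline H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Flat motives}
\author{Claude}
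\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F42, (14C15, 18G80)}
\keywords{mixed motives, homotopy modules, cycle modules, Tor-dimension}

\begin{document}

\begin{abstract}
Over a perfect field, and with its exponential characteristic inverted, we determine the motives of Tor-dimension at most $n$ for the homotopy t-structure. They are the filtered colimits of motives built from cells of geometric dimension at most $n$. In particular, flat motives are filtered colimits of sums of twisted Artin motives, which is a motivic form of Lazard's theorem. The same holds for motivic spectra in characteristic zero. With integral coefficients and in every characteristic, we classify the strongly dualizable homotopy modules, or equivalently cycle modules. This confirms an expectation of F.~D\'eglise.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Homotopy modules and their fibres}
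Let $k$ be a perfect field. The category $DM(k)$ of motives carries a homotopy t-structure, whose heart $HI_*(k)$ is the category of \emph{homotopy modules}. D\'eglise proves in \cite{Deg} that a homotopy module is determined by the system of its fibres at function fields. More precisely, $HI_*(k)$ is equivalent to Rost's category of cycle modules \cite{Ros}.

This equivalence describes kernels and cokernels, which are computed fibre by fibre. It says less about the tensor product, which is not. D\'eglise observes that the monoidal structure behaves very differently from its $l$-adic analogue. He expects most constructible homotopy modules not to be strongly dualizable, and the only exceptions he records come from \'etale $k$-schemes \cite[Part III]{Deg}. We study here the question behind this remark: how far is the tensor product with a given motive from being exact?

\subsection*{Lazard's theorem}
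For modules over a ring, the answer is classical. Dualizable modules are the summands of finite free modules, and flat modules are the filtered colimits of finite free modules \cite{Laz}. Lurie extended the second statement to connective ring spectra \cite[7.2.2.15]{Lur}. Liang has recently extended it to t-structures generated by dualizable compact projective objects \cite{Lia}.

The homotopy t-structure is not of that kind. Its fibre functors are represented by pro-objects, the generic motives, and the only evident analogues of free modules are the motives $M(\Spec E)\{m\}$, where $E/k$ is finite and $\{m\}=(m)[m]$. These generate only the Artin--Tate motives. Nevertheless they account for all flat motives, and each further unit of Tor-dimension accounts for exactly one geometric dimension.

\subsection*{A comparison}
Let $\T$ be the category $DM(k,\Lambda)$, where the exponential characteristic of $k$ is invertible in $\Lambda$, or the category $SH(k)$ when $k$ has characteristic zero. An object $M$ has \emph{Tor-dimension at most $n$} if, for every $F$ in the heart, $M\otimes F$ has no homology in degrees $>n$. A \emph{cell of dimension $j+\dim X$} is an object $M(X)\{m\}[j]$ with $X$ smooth projective and $m,j\in\ZZ$.

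\begin{thmi}[\emph{cf.} \ref{thm:main}]
An object $M$ of $\T$ has Tor-dimension at most $n$ if and only if it is a filtered colimit of direct summands of finite extensions of cells of dimension at most $n$. If $M$ is connective, cells with $j\geq0$ suffice.
\end{thmi}

No finiteness or boundedness is assumed on $M$. In the connective case, only varieties of dimension at most $n$ occur.

\begin{cori}[\emph{cf.} \ref{cor:flat}]
The functor $M\otimes-$ is t-exact if and only if $M$ is a filtered colimit of finite sums of objects $M(\Spec E)\{m\}$, with $E/k$ finite and $m\in\ZZ$.
\end{cori}

The proof rests on a locality property of the tensor product (\ref{thm:negl}). Roughly speaking, the fibre at a field $L$ of the $j$-th homology of a tensor product only involves fields of transcendence degree at most $j+\trdeg L$.

\subsection*{Dualizable homotopy modules}
In degree zero, this locality can be proved inside Rost's formalism, through D\'eglise's equivalence. No form of resolution of singularities is needed, so the next result holds with integral coefficients over every perfect field.

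\begin{thmi}[\emph{cf.} \ref{thm:dual}]
The strongly dualizable objects of $HI_*(k)$ are the finite sums $\bigoplus_m h(A_m)\{m\}$, where $A_m$ is a direct summand of a permutation lattice for the absolute Galois group of $k$ and $h(A_m)$ is the associated homotopy module. The lattices $A_m$ are unique up to isomorphism.
\end{thmi}

Thus the only invertible cycle modules are the shifts of Milnor K-theory. The homotopy module of a geometrically connected smooth projective variety is dualizable exactly when that variety is universally $CH_0$-trivial.

\subsection*{Plan}
The first part treats the abelian category $HI_*(k)$ with integral coefficients. The second part proves the comparison between Tor-dimension and geometric dimension; it does not depend on the first. The third part applies the comparison to geometric motives, to flat motives and to t-exact localizations.

\subsection*{Perspective}
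Several ingredients come from earlier work. Proposition \ref{prop:dec} is a graded counterpart of the generation of tensor products of homotopy invariant sheaves by norms of symbols; see Kahn and Yamazaki \cite{KY}. The additional point is the treatment of negative degrees. Lemma \ref{lm:cells} is the argument of Riou \cite{Rio} and Bondarko \cite{Bon}, with dimensions recorded. The tower in \ref{num:tower} is the standard one attached to a set of compact objects \cite{Nee,Pau}, and weight structures generated by shifted motives of smooth varieties are studied by Bondarko and Kumallagov \cite{BK}. For geometric motives, bounds on the dimension in terms of the vanishing of cycle groups go back to Bloch and Srinivas \cite{BlS}, and were extended to mixed motives by Bondarko and Sosnilo \cite{BoS}. Corollary \ref{cor:gm} is a statement of that type for the homotopy t-structure.

The proofs below are short, and they fall short of the deepest problem connected with \cite{Deg}. That problem is to remove the hypothesis $(\mathcal M_k)$ used there, by showing that smooth projective varieties generate $DM(k,\ZZ)$ in positive characteristic. We do not solve it. It is the only reason for inverting the characteristic in the second part, where this hypothesis enters solely through Lemma \ref{lm:cells}.

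\section*{Notations}

We fix a perfect field $k$, of exponential characteristic $e$ and absolute Galois group $G_k$. Smooth schemes are separated and of finite type over $k$. A \emph{function field} is a finitely generated extension $L/k$, and $\trdeg L$ is its transcendence degree over $k$. Valuations on function fields are discrete and geometric: their rings are local rings of smooth schemes at points of codimension one. \emph{Dualizable} means strongly dualizable, and $A^\vee$ is the dual of $A$.

We write $h(X)$ for the homotopy module denoted $h_{0,*}(X)$ in \cite{Deg}, and $h(E)$ for $h(\Spec E)$. For a homotopy module $F$ we have $F\{m\}_i=F_{i+m}$ and
\[
\Hom(h(X),F\{m\})=F_m(X).
\]
The fibre of $F$ at a function field $L$ is the graded group $F_*(L)$. The norm of a finite extension is written $N_{L'/L}$ and the residue of a valuation is written $\partial_v$. We index t-structures homologically.

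\part{Tensor products of homotopy modules}

In this part the coefficients are integral.

\section{Fibres of a tensor product}

\subsection{Reminders}

\begin{num}\label{num:rem}
We use the following facts from \cite[Part I]{Deg}.
\begin{enumerate}
\item $HI_*(k)$ is a closed symmetric monoidal Grothendieck abelian category, generated by the objects $h(X)\{m\}$ with $X$ smooth. One has $h(X)\otimes h(Y)=h(X\times Y)$. The unit $\un$ is unramified Milnor K-theory $K^M_*$.
\item The fibre functors are exact, and they induce an equivalence between $HI_*(k)$ and the category of cycle modules.
\item If $X$ is smooth and connected, $F_*(X)$ is the subgroup of $F_*(k(X))$ on which the residues along all divisors of $X$ vanish. In particular $F_*(\cO_v)=\ker\partial_v$.
\item If $\pi$ is a uniformizer of $v$ and $w\in F_*(\cO_v)$, then $\partial_v(\{\pi\}w)$ is the restriction of $w$ to the residue field.
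\end{enumerate}
\end{num}

\begin{num}
Let $F$ and $G$ be homotopy modules. Two sections $x\in F_a(X)$ and $y\in G_b(X)$ have a \emph{product} $xy\in(F\otimes G)_{a+b}(X)$, obtained by composing $x\otimes y$ with the diagonal $h(X)\to h(X)\otimes h(X)$. Products commute with pullback, so they are defined over local rings of smooth schemes and over function fields. Multiplication by a symbol $\{u\}$ is the product with a section of the unit object. The associativity and symmetry of the tensor product therefore give
\[
(\{u\}x)\,y=\pm\{u\}(xy),\qquad x\,(\{u\}y)=\pm\{u\}(xy).
\]
The signs will play no role.
\end{num}

\subsection{Decomposable sections}

\begin{lm}\label{lm:leibniz}
Let $v$ be a valuation on a function field $L$, with residue field $\kappa$. For homogeneous $x\in F_*(L)$ and $y\in G_*(L)$, the element $\partial_v(xy)$ is a sum of products of elements of $F_*(\kappa)$ with elements of $G_*(\kappa)$.
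\end{lm}

\begin{proof}
Replacing $\cO_v$ by an essentially \'etale local $\cO_v$-algebra with the same residue field does not change residues \cite[R3a]{Ros}. Since $k$ is perfect, $\kappa/k$ has a separating transcendence basis. By lifting this basis and applying Hensel's lemma, we may thus assume that $\cO_v\to\kappa$ has a section over $k$. Restriction $F_*(\cO_v)\to F_*(\kappa)$ is then surjective.

Choose a uniformizer $\pi$ and a lift $x_1\in F_*(\cO_v)$ of $\partial_v(x)$. By \ref{num:rem}(4), the element $x_0=x-\{\pi\}x_1$ has residue zero, so it lies in $F_*(\cO_v)$. Write similarly $y=y_0+\{\pi\}y_1$. As $\{\pi,\pi\}=\{\pi,-1\}$, we get
\[
xy=x_0y_0+\{\pi\}w,\qquad w=\pm x_1y_0\pm x_0y_1\pm(\{-1\}x_1)y_1 .
\]
Both $x_0y_0$ and $w$ are sections of $F\otimes G$ over $\cO_v$. Hence $\partial_v(xy)$ is the restriction of $w$ to $\kappa$, which has the required form.
\end{proof}

\begin{prop}\label{prop:dec}
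For every function field $L$, the group $(F\otimes G)_*(L)$ is generated by the elements $N_{L'/L}(xy)$, where $L'/L$ is finite and $x\in F_*(L')$, $y\in G_*(L')$ are homogeneous.
\end{prop}

\begin{proof}
Let $D(L)$ be the graded subgroup generated by these elements. The subgroups $D(L)$ are stable under the four operations of a cycle premodule:
\begin{itemize}
\item under norms, by transitivity;
\item under restriction, by the base change formula \cite[R1c]{Ros};
\item under multiplication by symbols, by the projection formula \cite[R2b]{Ros};
\item under residues, by Lemma \ref{lm:leibniz} and the formula $\partial_v N_{L'/L}=\sum_{w|v}N_{\kappa(w)/\kappa(v)}\partial_w$ of \cite[R3b]{Ros}.
\end{itemize}
The axioms (FD) and (C) pass to sub-premodules, so $D$ is a cycle submodule. By \ref{num:rem}(2) it comes from a subobject of $F\otimes G$. Let $Q$ be the quotient.

By \ref{num:rem}(1), $F\otimes G$ is the sum of the images of the morphisms
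\[
x\otimes y\colon h(X\times Y)\{-a-b\}\to F\otimes G,\qquad x\in F_a(X),\ y\in G_b(Y).
\]
Such a morphism corresponds to the section $(p_1^*x)(p_2^*y)$ over $X\times Y$. Its image in $Q$ vanishes at the generic points of $X\times Y$, hence vanishes by \ref{num:rem}(3). Therefore $Q=0$.
\end{proof}

\section{Dualizable homotopy modules}

\subsection{Artin--Tate modules}

\begin{num}\label{num:artin}
If $E/k$ is finite, the motive of $\Spec E$ is its own dual, and the duality is given by finite correspondences. Thus $h(E)$ is its own dual, and for two finite extensions we have
\begin{equation}\label{eq:hom}
\Hom\big(h(E)\{a\},h(E')\{b\}\big)=K^M_{b-a}(E\otimes_kE').
\end{equation}
This group is zero if $b<a$. If $b=a$, it is the group of finite correspondences, that is, the group of $G_k$-linear maps between the permutation lattices of $E$ and $E'$.

Call a $G_k$-lattice \emph{permutation-projective} if it is a direct summand of a permutation lattice of finite rank. By splitting idempotents we obtain a fully faithful monoidal functor $A\mapsto h(A)$ from permutation-projective lattices to $HI_*(k)$.
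\end{num}

\begin{lm}\label{lm:triang}
Every direct summand of a finite sum of objects $h(E)\{m\}$ is isomorphic to a finite sum $\bigoplus_m h(A_m)\{m\}$, with $A_m$ permutation-projective. The $A_m$ are unique up to isomorphism.
\end{lm}

\begin{proof}
Let $P=\bigoplus_m h(B_m)\{m\}$ be a finite sum, where the $B_m$ are permutation lattices. By \eqref{eq:hom}, endomorphisms of $P$ are triangular matrices. So $\End(P)$ is the direct sum of the subring $\prod_m\End_{G_k}(B_m)$ and a nilpotent ideal $I$.

Let $\epsilon$ be an idempotent and $\epsilon_0$ its diagonal part, which is again idempotent. The element $u=\epsilon_0\epsilon+(1-\epsilon_0)(1-\epsilon)$ is congruent to $1$ modulo $I$, hence invertible, and it satisfies $u\epsilon=\epsilon_0u$. Thus $\epsilon$ and $\epsilon_0$ have isomorphic images, which proves existence. Uniqueness holds because taking diagonal parts is compatible with composition.
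\end{proof}

\subsection{Theorem and proof}

\begin{thm}\label{thm:dual}
For a homotopy module $F$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $F$ is dualizable in $HI_*(k)$.
\item[(ii)] $F$ is a direct summand of a finite sum of objects $h(E)\{m\}$, with $E/k$ finite and $m\in\ZZ$.
\item[(iii)] $F\simeq\bigoplus_m h(A_m)\{m\}$ for permutation-projective lattices $A_m$, almost all zero.
\end{enumerate}
The lattices in \emph{(iii)} are unique up to isomorphism.
\end{thm}

\begin{proof}
In view of \ref{num:artin} and \ref{lm:triang}, only (i)$\Rightarrow$(ii) remains. For every homotopy module $P$, duality gives a natural identification
\[
\Hom(F,P)=(P\otimes F^\vee)_0(k).
\]
By Proposition \ref{prop:dec}, the element corresponding to the identity of $F$ is a finite sum
\[
\sum_i N_{E_i/k}(x_iy_i),\qquad x_i\in F_{m_i}(E_i),\quad y_i\in F^\vee_{-m_i}(E_i).
\]
Put $P=\bigoplus_i h(E_i)\{-m_i\}$. The sections $x_i$ define a morphism $\varphi\colon P\to F$ which sends the tautological section $\tilde x_i\in P_{m_i}(E_i)$ to $x_i$. The element $\sum_iN_{E_i/k}(\tilde x_iy_i)$ defines a morphism $\psi\colon F\to P$. Products and norms are natural with respect to $\varphi$, so $\varphi\psi$ is the identity.
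\end{proof}

\begin{cor}
The invertible cycle modules are the modules $K^M_*\{m\}$. The Picard group of $HI_*(k)$ is $\ZZ$.
\end{cor}

\begin{proof}
Apply the theorem to an invertible module and to its inverse, and compare ranks in their tensor product. The module is $h(A)\{m\}$, with $A$ of rank one. If $G_k$ acted on $A$ through a nontrivial sign character, then $H^1(G_k,A)$ would be $\ZZ/2$. But $H^1(G_k,-)$ vanishes on permutation lattices. Hence $A=\ZZ$.
\end{proof}

\begin{cor}
Let $X$ be smooth, projective and geometrically connected. Then $h(X)$ is dualizable if and only if $\deg\colon CH_0(X_L)\to\ZZ$ is bijective for every function field $L$.
\end{cor}

\begin{proof}
The degree zero part of $h(X)$ is the sheaf $U\mapsto CH_0(X_{k(U)})$, for $U$ connected \cite[Thm.~2.2]{HK}. If all the degree maps are bijective, this sheaf is $\ZZ$ and $h(X)=\un$.

Conversely, suppose that $h(X)=\bigoplus_m h(A_m)\{m\}$. For $m<0$ we have $\Hom(h(X),h(E)\{m\})=K^M_m(X_E)=0$, so $A_m=0$. The sheaf above is birational, so its contractions vanish and $h(X)$ is zero in negative degrees. This forces $A_m=0$ for $m>0$. Thus $h(X)=h(A_0)$. Each $X_E$ is connected, so the structure map $h(X)\to\un$ induces bijections on $\Hom(-,h(E))$. By Yoneda's lemma for permutation-projective lattices, it is an isomorphism.
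\end{proof}

\part{Tor-dimension of motives}

\section{Cells}

\subsection{The homotopy t-structure}

\begin{num}\label{num:T}
From now on, $\T$ is one of the following stable presentable symmetric monoidal $\infty$-categories:
\begin{itemize}
\item $DM(k,\Lambda)$, for a commutative ring $\Lambda$ in which $e$ is invertible;
\item $SH(k)$, when $k$ has characteristic zero.
\end{itemize}
In both cases $\un$ is the unit and $M(X)$ is the object attached to a smooth scheme $X$. The objects $M(X)\{m\}$ are compact generators. Objects of the heart of the homotopy t-structure are again called homotopy modules; for $SH(k)$ they are those of Morel. The homology $\uH_j(A)$ of an object $A$ has fibres
\begin{equation}\label{eq:fibre}
\uH_j(A)_m(L)=\varinjlim_U\Hom\big(M(U)[j],A\{m\}\big),
\end{equation}
where $U$ runs over the dense open subsets of a smooth model of $L$. We call $A$ \emph{connective} if $\uH_j(A)=0$ for $j<0$. We use the following standard facts \cite{Deg,Mor,MV,CD}.
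\begin{enumerate}
\item[(T1)] The functors \eqref{eq:fibre} commute with filtered colimits and form a conservative family. In particular $A=\varinjlim_r\tau_{\geq-r}A$.
\item[(T2)] The connective objects are generated under colimits and extensions by the $M(X)\{m\}$. They are therefore stable under tensor product.
\item[(T3)] A virtual vector bundle $\xi$ on a smooth scheme $X$ has a Thom object $\Th_X(\xi)$, which is $M(X)\{r\}[r]$ if $\xi$ is trivial of rank $r$. If $Z\subset X$ is smooth and closed, with normal bundle $N$, the cone of $\Th_{X-Z}(\xi)\to\Th_X(\xi)$ is $\Th_Z(\xi+N)$.
\item[(T4)] If $X$ is smooth and projective, $M(X)$ is dualizable with dual $\Th_X(-T_X)$.
\end{enumerate}
\end{num}

\subsection{Definition}

\begin{df}
For $n\in\ZZ$, let $\sP_n$ be the smallest full subcategory of $\T$ which is stable under extensions and direct summands and contains $0$ and the objects
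\[
M(X)\{m\}[j],\qquad X\text{ smooth projective},\quad m,j\in\ZZ,\quad j+\dim X\leq n .
\]
Define $\sP_n^+\subset\sP_n$ in the same way, with the additional condition $j\geq0$.
\end{df}

The objects of $\sP_n$ are compact, and those of $\sP_n^+$ are connective. For $n<0$ we have $\sP_n^+=0$. By checking on generators, one finds
\[
\sP_n[1]=\sP_{n+1},\qquad\sP_n^+[1]\subset\sP^+_{n+1},\qquad\sP_a\otimes\sP_b\subset\sP_{a+b}.
\]

\begin{lm}\label{lm:cells}
Let $X$ be smooth of dimension at most $d$, and let $\xi$ be a virtual vector bundle of rank $r$ on $X$. Then $\Th_X(\xi)[-r]$ belongs to $\sP_d^+$. In particular, so does $M(X)$.
\end{lm}

\begin{proof}
We argue by induction on $d$, the case $d=0$ being clear. We may assume $X$ connected. Let $U\subset X$ be a dense open subset, and define $Q$ by the triangle
\[
\Th_U(\xi)[-r]\to\Th_X(\xi)[-r]\to Q .
\]
Since $k$ is perfect, $X-U$ has a finite stratification by smooth connected subschemes $Z$, of codimensions $c\geq1$. By (T3), $Q$ is a finite extension of the objects $\Th_Z(\xi+N)[-r]$. By induction these lie in $\sP^+_{d-c}[c]$. So both $Q$ and $Q[-1]$ lie in $\sP_d^+$, and the assertion holds for $X$ if and only if it holds for $U$.

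This has two consequences. First, we may shrink $X$ and assume $\xi=0$. Second, $M(V)\in\sP_d^+$ whenever $V$ is dense open in a smooth projective scheme of dimension at most $d$. In characteristic zero, Hironaka's theorem now finishes the proof.

Suppose $e>1$, so that $\T=DM(k,\Lambda)$. By Gabber's theorem \cite[Exp.~X, Thm.~2.1]{ILO}, for every prime $l\neq e$ the field $k(X)$ has a finite extension of degree prime to $l$ with a smooth projective model. We can choose finitely many such extensions whose degrees $d_i$ have a power of $e$ as greatest common divisor. After shrinking $X$, they come from finite flat morphisms $f_i\colon V_i\to X$, with $V_i$ dense open in a smooth projective scheme. The composite of $f_i$ with its transpose is multiplication by $d_i$ on $M(X)$. Since the $d_i$ generate the unit ideal of $\Lambda$, the motive $M(X)$ is a direct summand of $\bigoplus_iM(V_i)$.
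\end{proof}

\begin{cor}\label{cor:cells}
\begin{enumerate}
\item Every compact object of $\T$ is dualizable.
\item The connective objects are generated under colimits and extensions by the $M(Y)\{m\}$ with $Y$ smooth, projective and connected.
\item For such a $Y$, one has $M(Y)^\vee\in\sP_0$.
\item If $P\in\sP_n$, then $P^\vee[n]$ is connective.
\end{enumerate}
\end{cor}

\begin{proof}
Points (1) and (2) follow from the lemma, (T2) and (T4). If $Y$ has dimension $d$, the lemma and (T4) give $M(Y)^\vee[d]\in\sP_d^+$. This proves (3). It also proves (4) for the generators of $\sP_n$, which is enough.
\end{proof}

\section{Fibres of small transcendence degree}

\begin{df}
An object $C$ of $\T$ is \emph{$n$-negligible} if $\uH_j(C)_*(L)=0$ for every function field $L$ and every integer $j$ such that $j+\trdeg L\leq n$.
\end{df}

The $n$-negligible objects are stable under sums, extensions and the shift $[1]$. They are therefore stable under cones, and so under all colimits.

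\begin{prop}\label{prop:orth}
An object $C$ is $n$-negligible if and only if $\Hom(P,C)=0$ for every $P\in\sP_n$. If $C$ is connective, it suffices to consider $P\in\sP_n^+$.
\end{prop}

\begin{proof}
Let $U$ be a smooth model of $L$, and suppose $j+\trdeg L\leq n$. By Lemma \ref{lm:cells}, $M(U)\{-m\}[j]$ lies in $\sP_n$, and it lies in $\sP_n^+$ if $j\geq0$. Formula \eqref{eq:fibre} then shows that the condition is sufficient. In the connective case, the fibres with $j<0$ vanish by assumption.

Conversely, let $C$ be $n$-negligible. Let $X$ be smooth and connected of dimension $d$, with $j+d\leq n$. The coniveau filtration on $\Hom(M(X)\{m\}[j],C)$ is finite. By (T3), its graded piece of index $c$ is a subquotient of
\[
\bigoplus_{x\in X^{(c)}}\uH_{j+c}(C)_{-m-c}(\kappa(x)).
\]
Here $(j+c)+\trdeg\kappa(x)=j+d\leq n$, so all these groups vanish. Hence $\Hom(-,C)$ vanishes on the generators of $\sP_n$, and so on $\sP_n$.
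\end{proof}

\begin{thm}\label{thm:negl}
If $C$ is $n$-negligible and $B$ is connective, then $C\otimes B$ is $n$-negligible.
\end{thm}

\begin{proof}
The objects $B$ for which the conclusion holds are stable under colimits and extensions. By \ref{cor:cells}(2), we may take $B=M(Y)\{m\}$ with $Y$ smooth, projective and connected. Then $B^\vee\in\sP_0$ by \ref{cor:cells}(3). For $P\in\sP_n$ we thus have $P\otimes B^\vee\in\sP_n$, and
\[
\Hom(P,C\otimes B)=\Hom(P\otimes B^\vee,C)=0 .
\]
We conclude by Proposition \ref{prop:orth}.
\end{proof}

\section{Tor-dimension and geometric dimension}

\subsection{Attaching cells}

\begin{num}\label{num:tower}
Fix an object $M$ and an integer $n$. Put $\sQ=\sP_n$; if $M$ is connective, we also allow $\sQ=\sP_n^+$. Starting from $C_0=M$, define triangles
\[
S_r\to C_r\to C_{r+1},
\]
where $S_r$ is the direct sum of the sources of all morphisms $P\to C_r$, with $P$ running over representatives of the isomorphism classes of $\sQ$. Let $C=\varinjlim C_r$.

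A morphism from $P\in\sQ$ to $C$ comes from some $C_r$ and becomes zero in $C_{r+1}$. Hence $\Hom(P,C)=0$. If $\sQ=\sP_n^+$, then $C$ is connective. In both cases, $C$ is $n$-negligible by Proposition \ref{prop:orth}.
\end{num}

\begin{lm}\label{lm:factor}
Let $N$ be compact. A morphism $N\to M$ whose composite with $M\to C$ is zero factors through an object of $\sQ$.
\end{lm}

\begin{proof}
By compactness, the composite with some $M\to C_r$ is zero. We prove by induction on $r$ that, for every $s$, a morphism $g\colon N\to C_s$ which becomes zero in $C_{s+r}$ factors through $\sQ$. This is clear for $r=0$.

Let $r>0$. By induction, $N\to C_{s+1}$ factors as $N\xrightarrow{a}Q\to C_{s+1}$ with $Q\in\sQ$. The composite $Q\to C_{s+1}\to S_s[1]$ factors through $S'[1]$, for a finite subsum $S'$ of $S_s$. Let $Q'$ be the fibre of $Q\to S'[1]$. It belongs to $\sQ$, and there is a morphism of triangles
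\[
(S'\to Q'\to Q)\longrightarrow(S_s\to C_s\to C_{s+1}).
\]
Call its middle component $\varphi$. The composite $N\to S_s[1]$ is zero, and $S'$ is a summand of $S_s$. So $N\to S'[1]$ is zero, and $a$ lifts to $a'\colon N\to Q'$. The difference $g-\varphi a'$ becomes zero in $C_{s+1}$. It therefore factors through $S_s$, hence through a finite subsum $S''$. Thus $g$ factors through $Q'\oplus S''\in\sQ$.
\end{proof}

\subsection{Theorem and proof}

\begin{df}
An object $M$ of $\T$ has \emph{Tor-dimension at most $n$} if $\uH_j(M\otimes F)=0$ for every homotopy module $F$ and every $j>n$. The tensor product is taken in $\T$.
\end{df}

\begin{lm}\label{lm:easy}
If $P$ is dualizable and $P^\vee[n]$ is connective, then $P$ has Tor-dimension at most $n$.
\end{lm}

\begin{proof}
For $U$ smooth and $F$ a homotopy module, we have
\[
\Hom\big(M(U)[j],P\otimes F\{m\}\big)=\Hom\big(M(U)\otimes P^\vee[j],F\{m\}\big).
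\]
If $j>n$, the source on the right has homology only in positive degrees, by (T2). The target lies in the heart, so this group is zero.
\end{proof}

\begin{thm}\label{thm:main}
Let $M$ be an object of $\T$ and let $n\in\ZZ$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $M$ has Tor-dimension at most $n$.
\item[(ii)] $\Hom(\un[j],M\otimes F)=0$ for every homotopy module $F$ and every $j>n$.
\item[(iii)] Every morphism from a compact object to $M$ factors through an object of $\sP_n$.
\item[(iv)] $M$ is a filtered colimit of objects of $\sP_n$.
\end{enumerate}
If $M$ is connective, one may replace $\sP_n$ by $\sP_n^+$ in \emph{(iii)} and \emph{(iv)}.
\end{thm}

\begin{proof}
We take $\sQ$ and $C$ as in \ref{num:tower} and treat both versions together. The implication (i)$\Rightarrow$(ii) is obtained by taking the fibre at $k$.

\smallskip
\noindent(ii)$\Rightarrow$(iii). We first claim that $\Hom(\un,M\otimes A)=0$ if $A$ has homology only in degrees $<-n$. Each $\tau_{\geq-r}A$ is a finite extension of objects $F[-j]$, with $F$ in the heart and $j>n$. So the claim holds for it by (ii). It then holds for $A$, by (T1) and the compactness of $\un$.

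Let $f\colon N\to M$ be a morphism with $N$ compact. By \ref{cor:cells}(1), it corresponds to a morphism $f'\colon\un\to M\otimes N^\vee$. Write $\tau_{\geq-n}N^\vee=B[-n]$, with $B$ connective. The claim, applied to $A=\tau_{<-n}N^\vee$, shows that $f'$ lifts to
\[
f''\colon\un\to M\otimes B[-n].
\]
The image of $f''$ under $M\to C$ lies in the group
\[
\Hom(\un[n],C\otimes B)=\uH_n(C\otimes B)_0(k),
\]
which is zero by Theorem \ref{thm:negl}. Hence the image of $f'$ in $\Hom(\un,C\otimes N^\vee)$ is zero. This means that the composite $N\to M\to C$ is zero, and Lemma \ref{lm:factor} applies.

\smallskip
\noindent(iii)$\Rightarrow$(iv). Since $\T$ is compactly generated, $M$ is the colimit of the tautological diagram on the filtered $\infty$-category $\mathscr I$ of compact objects over $M$. Let $\mathscr J\subset\mathscr I$ be the full subcategory of those which belong to $\sQ$. By (iii), every object of $\mathscr I$ maps to an object of $\mathscr J$. A finite diagram in $\mathscr I$ has a cocone, and hence has a cocone with vertex in $\mathscr J$. It follows that $\mathscr J$ and all the categories $\mathscr J_{i/}$, for $i\in\mathscr I$, are filtered. So $\mathscr J$ is filtered and cofinal, and $M$ is the colimit over $\mathscr J$.

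\smallskip
\noindent(iv)$\Rightarrow$(i). Objects of $\sP_n$ satisfy (i), by \ref{cor:cells}(4) and Lemma \ref{lm:easy}. Condition (i) is stable under filtered colimits by (T1).
\end{proof}

\begin{rem}
Negative values of $n$ are not vacuous. Let $K=\uH_0(\un)$; this is $K^M_*\otimes\Lambda$ for motives, and Milnor--Witt K-theory for spectra. Every homotopy module $F$ is a direct summand of $K\otimes F$, because the truncation $K\otimes F\to F$ is a retraction of the unit map. So $M\otimes K=0$ if and only if $M$ has Tor-dimension at most $n$ for all $n$. By the theorem, this holds if and only if $M$ is a filtered colimit of objects of $\sP_n$ for every $n\in\ZZ$.
\end{rem}

\part{Applications and complements}

\section{Geometric motives}

\begin{cor}\label{cor:gm}
For a compact object $M$ of $\T$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $M$ has Tor-dimension at most $n$.
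\item[(ii)] $M\in\sP_n$.
\item[(iii)] $M^\vee[n]$ is connective.
\item[(iv)] $M^\vee[n]\otimes\uH_0(\un)$ is connective.
\end{enumerate}
Moreover, $\sP_n^+$ consists exactly of the connective objects of $\sP_n$.
\end{cor}

\begin{proof}
Theorem \ref{thm:main}(iii), applied to the identity of $M$, gives (i)$\Rightarrow$(ii) and the last assertion. The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(i) are \ref{cor:cells}(4) and \ref{lm:easy}, and (iii)$\Rightarrow$(iv) follows from (T2).

Assume (iv), with $M\neq0$. The object $M^\vee$ is compact, so it has a lowest nonzero homology module, say in degree $a$. The fibre of $\un\to\uH_0(\un)$ has homology in positive degrees only. Hence $\uH_a(M^\vee\otimes\uH_0(\un))=\uH_a(M^\vee)\neq0$, and $a\geq-n$.
\end{proof}

For the motive of a variety, the criterion involves only the Gersten complex of Milnor K-theory. We write $A^j(X,\phi)$ for Rost's Chow groups with coefficients.

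\begin{cor}
Let $X$ be smooth, let $n\geq0$, and take $\T=DM(k,\Lambda)$. Then $M(X)\in\sP_n^+$ if and only if
\[
A^j(X_L,K^M_*\otimes\Lambda)=0\quad\text{for all $j>n$ and all function fields $L$.}
\]
For $n=0$, this holds if and only if $M(X)$ is a finite sum $\bigoplus_mA_m(m)[m]$, where each $A_m$ is a direct summand of the motive of a finite \'etale $k$-scheme.
\end{cor}

\begin{proof}
By the Gersten resolution \cite{Deg}, the displayed group is the fibre at $L$ of $\uH_{-j}(M(X)^\vee\otimes\uH_0(\un))$. The first assertion thus follows from Corollary \ref{cor:gm}.

If $E/k$ is finite and $B$ is connective, then $\Hom(M(\Spec E)\{m\},B[1])=0$ by \eqref{eq:fibre}. So all extensions in $\sP_0^+$ split, and $\sP_0^+$ consists of the summands of finite sums of objects $M(\Spec E)\{m\}$. Morphisms between these objects are given by \eqref{eq:hom}, tensored with $\Lambda$. The proof of Lemma \ref{lm:triang} therefore applies and gives the second assertion.
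\end{proof}

\begin{rem}
Suppose $\Lambda\neq0$, and let $X$ be smooth, projective and connected of dimension $d$. Then $M(X)$ has Tor-dimension exactly $d$, because $CH^d(X_L)\otimes\Lambda\neq0$ as soon as $X$ has an $L$-point. So the categories $\sP_n^+$, for $n\geq0$, are pairwise distinct.
\end{rem}

\section{Flat motives}

Call an object $M$ of $\T$ \emph{flat} if the functor $M\otimes-$ is t-exact.

\begin{cor}\label{cor:flat}
An object of $\T$ is flat if and only if it is a filtered colimit of finite sums of objects $M(\Spec E)\{m\}$, with $E/k$ finite and $m\in\ZZ$.
\end{cor}

\begin{proof}
The objects $M(\Spec E)\{m\}$ and their duals are connective, so they are flat. Flatness is stable under sums and filtered colimits.

Conversely, a flat object $M=M\otimes\un$ is connective and has Tor-dimension at most $0$. By Theorem \ref{thm:main}, every morphism from a compact object to $M$ factors through $\sP_0^+$. As in the preceding proof, it then factors through a finite sum of the stated kind. The cofinality argument for (iii)$\Rightarrow$(iv) applies to these sums.
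\end{proof}

\begin{num}\label{num:kunneth}
Suppose that $k$ is algebraically closed, and let $R=\uH_0(\un)_*(k)$. By the corollary, a flat object $M$ is a filtered colimit of finite sums of objects $\un\{m\}$. In particular it is cellular, and $\uH_0(M)_*(k)$ is a flat graded $R$-module. Moreover, for every object $B$ and every function field $L$, the product map
\begin{equation}\label{eq:kunneth}
\uH_j(B)_*(L)\otimes_R\uH_0(M)_*(k)\longrightarrow\uH_j(B\otimes M)_*(L)
\end{equation}
is bijective. Indeed, this is clear for $M=\un\{m\}$, and both sides commute with finite sums and filtered colimits in $M$. Taking $B=\un$, we see that all the fibres of a flat motive are determined by a single one.
\end{num}

\section{Exact localizations}

Recall that a smashing localization of $\T$ is the tensor product with an idempotent algebra, that is, a commutative algebra $A$ whose multiplication $A\otimes A\to A$ is invertible.

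\begin{cor}
Let $k$ be algebraically closed. Every nonzero t-exact smashing localization of $DM(k,\ZZ[1/e])$ is obtained by inverting a set of prime numbers.
\end{cor}

\begin{proof}
Let $A\neq0$ be a flat idempotent algebra. Put $R=K^M_*(k)[1/e]$ and $S=\uH_0(A)_*(k)$. By \ref{num:kunneth}, $S$ is a nonzero flat graded-commutative $R$-algebra, and $S\otimes_RS\to S$ is bijective. Let $\Sigma$ be the set of primes which are invertible in $S$, and put $R'=R[\Sigma^{-1}]$. These primes act invertibly on $A$, so the unit extends to a morphism $\un[\Sigma^{-1}]\to A$.

Since $k$ is algebraically closed, every $u\in k^\times$ is a square, so $\{u,u\}=\{-1,u\}=0$. The ideal $R'_+$ of elements of positive degree is generated by these elements of square zero. Hence $R'_+$ and $R'_+S$ are nil ideals.

A maximal graded ideal $\mathfrak m$ of $R'$ is therefore of the form $(l,R'_+)$, where $l$ is either $0$ or a prime outside $\Sigma$. If $\mathfrak mS=S$, then $l$ is invertible in $S$ modulo a nil ideal, hence invertible in $S$. This is impossible. So $S$ is faithfully flat over $R'$ in the graded sense. The map $R'\to S$ becomes bijective after tensoring with $S$, so it is bijective. By \eqref{eq:kunneth}, the morphism $\un[\Sigma^{-1}]\to A$ is bijective on all fibres. It is an isomorphism by (T1).
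\end{proof}

\end{document}
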